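# The Cartier core map via one bordered determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Brosowsky's main theorem on the Cartier core map, including the finiteness of its image. The new step is that a prime $P$ compatible with a $p^{-e}$-linear map $\varphi$, with $\varphi(R)\not\subseteq P$, is a minimal prime of an ideal of minors of one fixed matrix. This follows by computing one determinant modulo $P^2$. The proof uses no test elements, regular loci, duality or Noetherian induction.

## 1. The theorem

Throughout, $R$ is a commutative Noetherian $F$-finite ring of prime characteristic $p$. Thus $R$ is a finite module over its subring $R^q$ of $q$-th powers, for every $q=p^e$.

A *map of degree $e$* is an additive map $\varphi\colon R\to R$ satisfying
$$\varphi(a^qr)=a\,\varphi(r),\qquad q=p^e,$$
that is, an element of $\operatorname{Hom}_R(F^e_*R,R)$. Whenever a map $\varphi$ is in play, $q$ denotes this power of $p$.

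Fix a *Cartier subalgebra* $\mathcal D=\bigoplus_{e\ge0}\mathcal D_e$. This means that $\mathcal D_e$ is an additive group of maps of degree $e$, that $\mathcal D_0=R$, and that $\mathcal D_e\circ\mathcal D_f\subseteq\mathcal D_{e+f}$. The set $\mathcal D^+=\bigcup_{e>0}\mathcal D_e$ is closed under composition, and with $\varphi$ it contains $r\mapsto a\varphi(br)$ for all $a,b\in R$.

We use the definitions of [Br].

- An ideal $J$ is *compatible* if $\varphi(J)\subseteq J$ for all $\varphi\in\mathcal D^+$.
- The pair $(R,\mathcal D)$ is *$F$-pure along $c$* if $\varphi(c)=1$ for some $\varphi\in\mathcal D^+$. It is *$F$-pure* if this holds for $c=1$. It is *strongly $F$-regular* if this holds for every $c$ outside the minimal primes of $R$.
- For a prime $P$, the homogeneous elements of the localized algebra $\mathcal D_P$ are the maps $\varphi/w$ on $R_P$, with $\varphi\in\mathcal D_e$ and $w\notin P$. They satisfy $(\varphi/w)(r/1)=\varphi(r)/w$.
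- The *$F$-pure locus* $U$ is the set of primes $P$ such that $(R_P,\mathcal D_P)$ is $F$-pure.
- The *Cartier core* of an ideal $J$ is
$$C(J)=\{r\in R:\varphi(r)\in J\text{ for all }\varphi\in\mathcal D^+\}.$$

**Theorem** ([Br, Theorem A and Theorem 3.9]).

**(a)** The set $U$ is open, and $P\mapsto C(P)$ is a continuous, containment preserving map $U\to U$.

**(b)** Its image is the set of compatible primes in $U$, and it fixes each of them. If the pair is $F$-pure, then $C$ fixes every compatible ideal.

**(c)** The image $C(U)$ is finite.

**(d)** The pair is strongly $F$-regular if and only if it is $F$-pure and $C(U)=\operatorname{Min}R$. For an arbitrary pair, $C(U)=\operatorname{Min}R$ if and only if $\operatorname{Min}R\subseteq U$ and $(R_P,\mathcal D_P)$ is strongly $F$-regular for all $P\in U$.

The last sentence of [Br, Theorem A] leaves $F$-purity of the pair implicit. That hypothesis is necessary (Example 2 below), so (d) states what holds both with it and without it.

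## 2. Previous proofs, and what is new

The Cartier core generalizes the splitting prime of Aberbach–Enescu [AE], which Blickle–Schwede–Tucker [BST] extended to pairs. Badilla-Céspedes [Ba] defined it for the full Cartier algebra. Brosowsky [Br] proves the Theorem through a sequence of propositions, and quotes (c) from the literature. Carvajal-Rojas and Fayolle [CF] later treated the core map of a single map $\varphi$ as a continuous retraction, using an adjunction between operations on ideals.

The difficult part is (c). It is due to Schwede [Sc] and, for schemes of finite type over an algebraically closed field, to Kumar–Mehta [KM]. Brosowsky also cites a later proof by Datta–Tucker [DT, Proposition 3.4.1]. For local rings there are related results of Enescu–Hochster [EH] and Sharp [Sh], and sharp bounds of Schwede–Tucker [ST]. These local results do not by themselves give global finiteness.

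The simplest earlier global argument I know is that of [KM] and [Sc], summarized in [KS, Theorem 2.5]. It has three stages.

1. Show that components of compatible subschemes are compatible, and reduce to a domain.
2. Trap all proper compatible subschemes in one proper closed set. This uses either the existence of test elements, or generic regularity together with the divisor attached to $\varphi$ by duality and a computation in local coordinates.
3. Pass to the closure of their union and apply Noetherian induction.

**What is new.** The Lemma in §3 replaces all three stages by one determinant computation. It applies directly to any $F$-finite Noetherian ring, and $\varphi$ need not be surjective. It also gives more than finiteness: it names in advance a finite set containing the compatible primes, and gives generators of each such prime $P$ in $R_P$. To my knowledge the Lemma is new.

The rest of the proof, in §4, is a streamlined form of known ideas. The primality argument adapts [AE, BST], and equivalence (1) is a version of the adjunction in [CF, §3]. The whole proof relies only on the Cauchy–Binet formula, Nakayama's lemma, prime avoidance, and the fact that an ideal in a Noetherian ring has finitely many minimal primes.

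The objects in the Lemma have appeared before. The form $(a,b)\mapsto\varphi(ab)$ occurs in [CF], where compatible primes are interpreted through tame ramification of Frobenius. Its ideals of minors are the modified discriminant ideals of [CPWZ], with $\varphi$ in place of a trace. The Lemma is thus an analogue of the classical fact that ramified primes divide the discriminant.

## 3. The determinant lemma

Let $\varphi$ be a map of degree $e>0$, and let $x_1,\dots,x_n$ generate $R$ as an $R^q$-module. Put
$$G=\big(\varphi(x_ix_j)\big)_{1\le i,j\le n}.$$
Let $I_k=I_k(\varphi)$ be the ideal generated by the $k\times k$ minors of $G$, with $I_0=R$ and $I_{n+1}=0$.

**Lemma.** *Let $P$ be a prime with $\varphi(P)\subseteq P$ and $\varphi(R)\not\subseteq P$. Let $k$ be the rank of $G$ modulo $P$. Then*
$$PR_P=I_{k+1}R_P.$$
*In particular, $P$ is a minimal prime of one of the ideals $I_1,\dots,I_{n+1}$, so there are only finitely many such $P$.*

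*Proof.* For any $a_0,\dots,a_k,b_0,\dots,b_k\in R$, we have
$$\Delta:=\det\big(\varphi(a_ib_j)\big)_{0\le i,j\le k}\in I_{k+1}.$$
Indeed, write $a_i=\sum_l\alpha_{il}^qx_l$ and $b_j=\sum_l\beta_{jl}^qx_l$. The matrix is then $\alpha G\beta^{\mathsf T}$, and Cauchy–Binet applies.

By the definition of $k$, we have $I_{k+1}\subseteq P$, and we can choose $a_1,\dots,a_k,b_1,\dots,b_k$ among the $x_l$ so that
$$d:=\det\big(\varphi(a_ib_j)\big)_{1\le i,j\le k}\notin P.$$
Fix $u$ with $\varphi(u)\notin P$. Given $t\in P$, border this matrix by taking
$$a_0=t,\qquad b_0=t^{q-1}u.$$

Both $a_0$ and $b_0$ lie in $P$, so every entry of row $0$ and of column $0$ lies in $\varphi(P)\subseteq P$. The corner entry is $\varphi(t^qu)=t\varphi(u)$. A term in the expansion of $\Delta$ that avoids the corner has one factor from row $0$ and another from column $0$, so it lies in $P^2$. Hence
$$\Delta\equiv t\,\varphi(u)\,d\pmod{P^2}.$$

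Since $\varphi(u)d\notin P$ and $t\in P$ was arbitrary, $PR_P=I_{k+1}R_P+P^2R_P$. Nakayama's lemma gives $PR_P=I_{k+1}R_P$. ∎

## 4. Proof of the Theorem

For $r\in R$, let $T(r)$ be the ideal generated by all $\varphi(r)$ with $\varphi\in\mathcal D^+$. By definition,
$$r\in C(J)\iff T(r)\subseteq J.\tag{1}$$
For a prime $P$, the equation $\varphi(r)/w=1$ in $R_P$ has a solution $w\notin P$ exactly when $\varphi(r)\notin P$. Therefore
$$(R_P,\mathcal D_P)\text{ is $F$-pure along }r/1\iff r\notin C(P).\tag{2}$$
Taking $r=1$ gives $U=\operatorname{Spec}R\setminus V(T(1))$, which is open.

The closure properties of $\mathcal D^+$ show that $C(J)$ is a compatible ideal. Directly from the definitions, $C$ preserves containments, and $J$ is compatible if and only if $J\subseteq C(J)$. Finally, if $r\in C(J)$ and $\varphi\in\mathcal D^+$, then $r\varphi(1)=\varphi(r^q)\in J$. Thus
$$T(1)\,C(J)\subseteq J.\tag{3}$$

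**Proof of (a).** Let $P\in U$. Since $T(1)\not\subseteq P$, (3) gives $C(P)\subseteq P$. In particular, $C(P)$ is proper and does not contain $T(1)$.

To see that $C(P)$ is prime, suppose $ab\in C(P)$ and $a\notin C(P)$. Choose $\varphi\in\mathcal D^+$ with $\varphi(a)\notin P$. The compatible ideal $C(P)$ contains $\varphi(ab^q)=\varphi(a)b$. So for every $\psi\in\mathcal D_f$ with $f>0$,
$$\varphi(a)\psi(b)=\psi\big(\varphi(a)^{p^f}b\big)\in P.$$
Hence $\psi(b)\in P$ for all such $\psi$, that is, $b\in C(P)$. Thus $C$ maps $U$ to $U$.

By (1), the preimage of $V(r)$ is $U\cap V(T(r))$. Every closed set is an intersection of sets $V(r)$, so $C$ is continuous.

**Proof of (b).** For $P\in U$, we have just seen that $C(P)$ is a compatible prime in $U$. Conversely, a compatible $P\in U$ satisfies $P\subseteq C(P)\subseteq P$. If the pair is $F$-pure, then $T(1)=R$, and (3) gives $J\subseteq C(J)\subseteq J$ for every compatible ideal $J$.

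**Proof of (c).** Since $R$ is Noetherian, $T(1)=(\varphi_1(1),\dots,\varphi_m(1))$ for finitely many $\varphi_i\in\mathcal D^+$. If $P\in U$ is compatible, then for some $i$ we have both $\varphi_i(P)\subseteq P$ and $\varphi_i(1)\notin P$. By the Lemma, each $i$ accounts for only finitely many primes.

**Proof of (d).** Each minimal prime in $U$ is fixed, because $C(P)\subseteq P$ is prime. Hence
$$C(U)=\operatorname{Min}R\iff \operatorname{Min}R\subseteq U\text{ and }C(P)\in\operatorname{Min}R\text{ for all }P\in U.\tag{4}$$

Let $P\in U$. Multiplying an element by a unit does not affect $F$-purity along it. So by (2), the pair $(R_P,\mathcal D_P)$ is strongly $F$-regular exactly when $C(P)$ lies in the union of the minimal primes contained in $P$. By prime avoidance, this says that the prime $C(P)\subseteq P$ is minimal. With (4), this proves the second assertion of (d).

For the first assertion, we claim that
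$$(R,\mathcal D)\text{ is $F$-pure along }c\iff T(c)=R.\tag{5}$$
The forward implication is clear. For the converse, consider the ideals $E_e=\{\varphi(c):\varphi\in\mathcal D_e\}$ for $e>0$. If $\varphi\in\mathcal D_e$ and $\psi\in\mathcal D_f$, then the map
$$r\mapsto\varphi\big(c\,\psi(c)^{q-1}\psi(r)\big)$$
lies in $\mathcal D_{e+f}$ and sends $c$ to $\varphi(c)\psi(c)$. Thus $E_eE_f\subseteq E_{e+f}$. If $T(c)=R$, then finitely many ideals $E_{e_i}$ sum to $R$. For a positive common multiple $N$ of the $e_i$, the ideal $E_N$ contains a power of each $E_{e_i}$. Hence $E_N=R$, which proves (5).

A strongly $F$-regular pair is $F$-pure, so we may now assume $F$-purity. Then $U=\operatorname{Spec}R$. By (1) and (5), the pair is $F$-pure along $c$ exactly when $c$ lies in no $C(P)$. It is therefore strongly $F$-regular exactly when every $C(P)$ lies in the union of the minimal primes. By prime avoidance and (4), this means $C(U)=\operatorname{Min}R$. ∎

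## 5. A consequence and two examples

The finiteness theorem for all compatible ideals follows at once.

**Corollary** (Schwede; Kumar–Mehta). *An $F$-pure pair has only finitely many compatible ideals.*

*Proof.* Choose $\varphi\in\mathcal D^+$ with $\varphi(1)=1$, and let $J$ be compatible. If $r^2\in J$, then $r=\varphi(r^q)\in J$, so $J$ is radical. By (1), $C$ commutes with intersections. Hence $J=C(J)=\bigcap_{P\in V(J)}C(P)$ is an intersection of members of the finite set $C(U)$. ∎

**Example 1 (the Lemma in action).** Let $R=\mathbb F_2[x,y]$, with basis $1,x,y,xy$ over its subring of squares. Let $\varphi$ be the map of degree $1$ that sends $1$ to $1$ and the other basis elements to $0$. Then $G=\operatorname{diag}(1,x,y,xy)$, and
$$I_1=R,\quad I_2=(x,y),\quad I_3=(xy),\quad I_4=(x^2y^2),\quad I_5=0.$$
The minimal primes of these ideals are $(x,y)$, $(x)$, $(y)$ and $0$. These are exactly the $\varphi$-compatible primes.

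**Example 2 ($F$-purity is needed in (d)).** Let $R=\mathbb F_p[x]$. For $e>0$, let $\mathcal D_e$ consist of the maps $r\mapsto x\theta(r)$, where $\theta$ is any map of degree $e$.

Let $g\ne0$ and take $q>\deg g$. A scalar multiple of a coordinate map for the basis $1,x,\dots,x^{q-1}$ sends $g$ to $1$, so $T(g)=(x)$. Hence $U=\operatorname{Spec}R\setminus\{(x)\}$ and $C(U)=\{0\}=\operatorname{Min}R$. But the pair is not $F$-pure, so it is not strongly $F$-regular.

The prime $(x)$ is compatible and is not in the image. So the words "in $U$" in (b), which appear in [Br, Theorem 3.9], are also necessary.
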